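# On the continuity of multilinear operators commuting with Lie derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider natural vector bundles $E_1,\dots,E_k,E$ over a connected oriented manifold $M$ of dimension $m$, and $k$-linear operators
$$D:\Gamma_c(E_1M)\times\dots\times\Gamma_c(E_kM)\to\Gamma(EM)$$
commuting with Lie derivatives. For $m\ge2$, Čap and Slovák classified the separately continuous ones and left open whether continuity is automatic. We prove, for every $m\ge1$, that it is automatic if $k\le m+1$, and that for each $k\ge m+2$ there are discontinuous operators, already on functions. For $m\ge2$ and arbitrary $k$ we give a structure theorem without any continuity hypothesis, and a necessary and sufficient condition on the bundles for all operators to be continuous. We apply the results to tensor fields and exterior forms.

## 1. Natural operators and invariant functionals

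This section fixes the notation, recalls what is known and states the results. Our reference for natural bundles is [Kolář–Michor–Slovák].

**1.1. Natural bundles in charts.** Manifolds are second countable, oriented and of dimension $m$. Natural vector bundles are defined on the category $\mathcal Mf_m^+$ of such manifolds and orientation preserving local diffeomorphisms.

A *chart domain* is an open set, not necessarily connected, with an orientation preserving diffeomorphism onto an open subset of $\mathbb R^m$. In a chart, the sections of a natural vector bundle are functions with values in its standard fibre $V$, and
$$\mathcal L_Xs=\sum_aX^a\partial_as+\sum_a\sum_{|\beta|\ge1}(\partial^\beta X^a)\,\rho_{a\beta}\,s,\tag1$$
a finite sum with constant $\rho_{a\beta}\in\operatorname{End}V$.

Every finite subset of $M$ lies in a chart domain. By a Lebesgue number argument, near any compact set there is therefore a finite partition of unity such that any $n$ of its supports lie in a common chart domain. We call such a partition *fine*.

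It follows that an $n$-linear form on compactly supported sections is determined by its restrictions to chart domains. Conversely, forms given on all chart domains and compatible with restriction come from a form on $M$. It is defined by expanding all arguments with a fine partition, and multiplying two partitions shows that the choice does not matter.

**1.2. Natural operators.** A multilinear local natural operator is given in all charts by one and the same differential expression with constant coefficients, and it commutes with Lie derivatives:
$$\mathcal L_X(D(s_1,\dots,s_k))=\sum_iD(s_1,\dots,\mathcal L_Xs_i,\dots,s_k).$$
Conversely, a multilinear differential operator on $\mathbb R^m$ with this property extends to a unique natural operator; see [Čap–Slovák 1, 3.2] and [Čap–Slovák 2, 1.4, 1.5]. A natural operator without arguments is an *absolutely invariant section*, that is, one annihilated by all Lie derivatives.

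**1.3. Definition.** A *functional* is any multilinear map $\lambda:\prod_{i=1}^n\Gamma_c(E_iM)\to\mathbb R$. It is *invariant* if $\sum_i\lambda(s_1,\dots,\mathcal L_Xs_i,\dots,s_n)=0$ for all $X$. It is *natural* if
$$\lambda(s_1,\dots,s_n)=\int_M\langle D(s_1,\dots,s_{n-1}),s_n\rangle$$
for a local natural operator $D$ with values in $E_n^*\otimes\Lambda^mT^*$.

For a set $B$ of indices we write $s_B=(s_i)_{i\in B}$, and $P(B)$ for the space of natural functionals in these arguments. This space does not depend on $M$, and it is finite dimensional (see 2.2).

Following [Čap–Slovák 2], an operator is *almost natural* if it is a linear combination of operators $\lambda^1(s_{B_1})\cdots\lambda^r(s_{B_r})D(s_J)$. Here $\{1,\dots,k\}=B_1\sqcup\dots\sqcup B_r\sqcup J$, $\lambda^j\in P(B_j)$, and $D$ is a local natural operator.

**1.4. Earlier results.** Theorem 1.9 of [Čap–Slovák 2] states that on a connected manifold of dimension $m\ge2$ every separately continuous multilinear operator commuting with Lie derivatives is almost natural. The remark following it raises the problem of deducing continuity from the commutation property.

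That paper does so for $k=1$, and for $k=2$ when $E$ has no nonzero absolutely invariant section. Results without continuity for particular bundles are in [de Wilde–Lecomte] and [Slovák]. We know of no earlier general result beyond these cases, and of no earlier discontinuous example.

Two more notions are needed to state the answer.

**1.5. Definition.** For $\xi\in C^\infty(M)$ let $\xi_i$ denote multiplication of the $i$-th argument by $\xi$. A functional $\lambda$ is *algebraically local* if there is an $N$ with $\lambda\circ(\xi_i-\xi_j)^N=0$ for all $\xi,i,j$. This is the analogue of Grothendieck's definition of a differential operator.

Let $\pi$ be a partition of the set of arguments. Then $\lambda$ is *of type $\pi$* if, for each block $B$ and any fixed values of the other arguments, it is invariant and algebraically local as a functional of $s_B$. A functional without arguments is a constant.

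**1.6. Relations.** A *relation* on $B=\{1,\dots,n\}$ is a tuple $(\lambda_1,\dots,\lambda_n)\in P(B)^n$ with
$$\sum_i\lambda_i(s_1,\dots,\mathcal L_Xs_i,\dots,s_n)=0\quad\text{for all }X,s_1,\dots,s_n.$$
It is *trivial* if $\lambda_1=\dots=\lambda_n$. Finding the relations is a finite problem of linear algebra, independent of $M$ (see 2.2).

For example, let the arguments be $n\ge m+2$ functions. Put
$$\lambda_i=(-1)^{i-1}\int_Mf_i\,f_{m+2}\cdots f_n\,df_1\wedge\dots\widehat{df_i}\dots\wedge df_{m+1}\qquad(i\le m+1)$$
and $\lambda_i=0$ for $i\ge m+2$. This is a nontrivial relation, because $i_X(df_1\wedge\dots\wedge df_{m+1})=0$.

In the next three theorems $M$ is connected, and an *operator* is any $k$-linear map $\prod_i\Gamma_c(E_iM)\to\Gamma(EM)$.

**1.7. Theorem.** *Let $m\ge2$. For each $J\subset\{1,\dots,k\}$ choose a basis $(D_{J,\nu})$ of the local natural operators $\prod_{j\in J}E_j\to E$. The operators commuting with Lie derivatives are exactly the finite sums*
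$$D(s_1,\dots,s_k)=\sum_{J,\pi,\nu}\lambda_{J,\pi,\nu}(s_{J^c})\,D_{J,\nu}(s_J),$$
*where $\pi$ runs through the partitions of the complement $J^c$ and $\lambda_{J,\pi,\nu}$ is of type $\pi$. These functionals are uniquely determined by $D$.*

The algebraically local invariant functionals are parametrized in Proposition 2.3.

**1.8. Theorem.** *Let $m\ge2$. For given $E_1,\dots,E_k,E$ the following are equivalent.*

(a) *Every operator commuting with Lie derivatives is separately continuous.*

(b) *Every such operator is almost natural.*

(c) *These operators form a finite dimensional space.*

(d) *All relations on $B$ are trivial, for each nonempty $B\subset\{1,\dots,k\}$ such that there is a nonzero almost natural operator with values in $E$ in the arguments $s_{B^c}$.*

*If these conditions fail, the space has dimension $2^{\mathfrak c}$, where $\mathfrak c=|\mathbb R|$.*

**1.9. Theorem.** *Let $m\ge1$.*

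(1) *If $k\le m+1$, then for all bundles every operator commuting with Lie derivatives is separately continuous. It is almost natural if $m\ge2$, and a linear combination of the iterated integrals of 5.3 if $m=1$.*

(2) *If $k\ge m+2$, there are $k$-linear operators $C_c^\infty(M)^k\to C^\infty(M)$ which commute with Lie derivatives and are not separately continuous.*

(3) *If $m\ge2$ and $E\ne0$ has no nonzero absolutely invariant section, then (1) extends to $k=m+2$, and no further.*

The discontinuous examples use the axiom of choice. For $m=1$ and $k\ge3$ we do not classify the discontinuous operators; example 7.4 shows that Theorem 1.8 fails there.

## 2. Algebraically local functionals

In this section $m\ge1$ is arbitrary, and in 2.1–2.3 we work on an open set $U\subset\mathbb R^m$. We use the symbol calculus which is customary for invariant differential operators, cf. [Kirillov] and [Feigin–Fuchs], but allow arbitrary multilinear forms as coefficients.

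**2.1. The action of the Weyl algebra.** Let $\Phi^n$ be the space of all $n$-linear forms on $C_c^\infty(U)$. Write $x_i^a$ and $\partial_{i,a}$ for multiplication by $x^a$ and differentiation with respect to $x^a$ in the $i$-th argument. These operators generate the Weyl algebra $\mathcal A$ of $(\mathbb R^m)^n$, and $\Phi^n$ is a right $\mathcal A$-module under composition. After a choice of bases in the fibres $V_i$, a functional on $U$ has finitely many *components* in $\Phi^n$.

Let $\pi$ be a partition of $\{1,\dots,n\}$. The *$\pi$-differences* are the $x_i^a-x_j^a$ with $i,j$ in a common block. For a block $B$ put $\partial_{B,a}=\sum_{i\in B}\partial_{i,a}$. Call $\ell\in\Phi^n$ *$\pi$-basic* if it is annihilated by the $\pi$-differences and by all $\partial_{B,a}$. If $\pi$ has one block, we speak of *differences* and *basic* forms. An index is *free* if it is not the largest of its block.

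**Lemma.** *Suppose that $\phi\in\Phi^n$ is annihilated by a power of each $\pi$-difference and by all $\partial_{B,a}$. Then $\phi$ is uniquely a finite sum $\sum\ell_\alpha\partial^\alpha$, where the $\ell_\alpha$ are $\pi$-basic and $\partial^\alpha$ runs through the monomials in the $\partial_{i,a}$ with $i$ free. Moreover $\ell_\alpha\in\phi\mathcal A$.*

*Proof.* This is the elementary case of Kashiwara's lemma. For a free index $i$, with $j$ the largest index of its block, put $z=x_i^a-x_j^a$ and $\partial=\partial_{i,a}$. Then $[\partial,z]=1$. These pairs commute with each other and with the $\partial_{B,a}$, so we may treat them one at a time.

If $\ell z=0$, then $\ell\partial^rz=r\ell\partial^{r-1}$, which gives uniqueness. If $\phi z^{r+1}=0$, put $\ell=\phi z^r/r!$. Then $\ell z=0$ and $(\phi-\ell\partial^r)z^r=0$, which gives existence by induction. ∎

**2.2. Symbols.** Let $\mathcal P$ be the space of polynomial maps $p(\zeta_1,\dots,\zeta_n)$ from the subspace $\sum\zeta_i=0$ of $(\mathbb R^{m*})^n$ to $(V_1\otimes\dots\otimes V_n)^*$. For $\ell$ basic put
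$$\ell[p](s_1,\dots,s_n)=\ell\big(p(\partial_1,\dots,\partial_n)(s_1\otimes\dots\otimes s_n)\big).$$
By 2.1, $\ell\otimes p\mapsto\ell[p]$ identifies $\{\text{basic forms}\}\otimes\mathcal P$ with the space of functionals which are invariant under constant vector fields and annihilated by powers of the differences.

If $\lambda=\sum\ell_\nu[p_\nu]$ with linearly independent $p_\nu$, we call $\Lambda=\sum\ell_\nu\otimes p_\nu$ the *symbol* of $\lambda$ and the $\ell_\nu$ its *coefficients*. The coefficients lie in the module generated by the components of $\lambda$. We regard $\Lambda$ as a multilinear map $C_c^\infty(U)^n\to\mathcal P$.

We shall treat a compactly supported vector field as an additional argument, with index $*$. For $\phi\in\Phi^n$ define $\phi^{(i)}\in\Phi^{n+1}$ by $\phi^{(i)}(\xi,f_1,\dots,f_n)=\phi(f_1,\dots,\xi f_i,\dots,f_n)$. Omitting the index $a$, we have
$$\begin{gathered}\phi^{(i)}x_*=\phi^{(i)}x_i,\qquad \phi^{(i)}x_j=(\phi x_j)^{(i)},\\ \phi^{(i)}(\partial_i+\partial_*)=(\phi\partial_i)^{(i)},\qquad\phi^{(i)}\partial_j=(\phi\partial_j)^{(i)}\quad(j\ne i).\end{gathered}\tag2$$
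In particular $\ell^{(i)}$ is basic if $\ell$ is. By (1) and the Leibniz rule,
$$\ell[p](s_1,\dots,\mathcal L_Xs_i,\dots,s_n)=\ell^{(i)}[L_ip](X,s_1,\dots,s_n),\tag3$$
where, for $v\in\mathbb R^m$ and $\eta+\sum\zeta_j=0$,
$$(L_ip)(\eta,\zeta)(v)=p(\zeta_1,\dots,\zeta_i+\eta,\dots,\zeta_n)\circ\Big(\langle\zeta_i,v\rangle+\sum_{a,\,|\beta|\ge1}\eta^\beta v^a\rho_{i,a\beta}\Big).$$

The form $\iota(f_1,\dots,f_n)=\int f_1\cdots f_n\,dx$ is basic, and $\iota^{(i)}$ does not depend on $i$. By 1.2 and (3), the natural functionals are the $\iota[p]$ with $\sum_iL_ip=0$. We identify $P=P(\{1,\dots,n\})$ with this subspace of $\mathcal P$. The relations then form the space
$$R=\Big\{(p_1,\dots,p_n)\in P^n:\sum_iL_ip_i=0\Big\}.$$
Putting $\eta=0$ and eliminating $\zeta_n$, we see that every relation satisfies
$$\sum_{i<n}\zeta_{i,a}\,(p_i-p_n)=0\qquad(a=1,\dots,m)\tag4$$
as an identity in the independent variables $\zeta_1,\dots,\zeta_{n-1}$.

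Finally, for the Euler field $X=\sum x^a\partial_a$ we have $\mathcal L_Xs_i=\sum x^a\partial_as_i+H_is_i$ with constant $H_i$. Invariance of $\iota[p]$ under this field says that the homogeneous part $p_d$ of degree $d$ satisfies
$$(m-d)\,p_d=p_d\circ(H_1+\dots+H_n).\tag5$$
So the degrees occurring in $P$ are bounded, and $\dim P<\infty$.

**2.3. Proposition.** *For a functional $\lambda$ on $U$ the following are equivalent.*

(i) *$\lambda$ is invariant and algebraically local.*

(ii) *$\lambda$ is invariant and annihilated by powers of the differences.*

(iii) *$\lambda$ has a symbol $\Lambda$ with values in $P$, and $(\Lambda\xi_1,\dots,\Lambda\xi_n)$ has values in $R$ for every $\xi\in C^\infty(U)$.*

*In this case $\lambda(\xi_i-\xi_j)^{2d+1}=0$, where $d$ bounds the degrees in $P$.*

*Proof.* Clearly (i) implies (ii), and a functional as in (ii) has a symbol. By (3) and the uniqueness of symbols for $n+1$ arguments, a functional with symbol $\Lambda$ is invariant if and only if
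$$\sum_iL_i\big(\Lambda(f_1,\dots,\xi f_i,\dots,f_n)\big)=0\quad\text{for all }\xi,f_1,\dots,f_n.$$
Taking $\xi=1$ near the supports shows that $\Lambda$ then has values in $P$. Thus (ii) and (iii) are equivalent.

Assume (iii) and put $y_i=\xi_i-\xi_n$. By (4), $\sum_{i<n}\zeta_{i,1}\Lambda y_i=0$. Expand $\Lambda=\sum_{j=0}^d\Lambda_j\zeta_{1,1}^j$ and put $\Lambda_{d+1}=0$. Comparing coefficients gives
$$\Lambda_jy_1=-\sum_{1<i<n}\zeta_{i,1}\Lambda_{j+1}y_i.$$
The $y_i$ commute, so descending induction yields $\Lambda_jy_1^{d+1-j}=0$. Hence $y_1^{d+1}$ annihilates all coefficients of $\Lambda$. Since $\lambda$ involves at most $d$ derivatives, the Leibniz rule gives $\lambda y_1^{2d+1}=0$. Any pair of indices can be renumbered as $(1,n)$. ∎

The exponent depends only on the bundles. By 1.1, an invariant functional on $M$ is therefore algebraically local if and only if it is so on all chart domains.

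**2.4. Lemma.** *If $\ell$ is basic and $\ell\xi_i=\ell\xi_j$ for all $\xi,i,j$, then $\ell(f_1,\dots,f_n)=\int c\,f_1\cdots f_n\,dx$ with $c$ locally constant.*

*Proof.* Put $\ell_0(f)=\ell(f,\chi,\dots,\chi)$, with $\chi=1$ near $\operatorname{supp}f$. By hypothesis this does not depend on $\chi$, and $\ell(f_1,\dots,f_n)=\ell_0(f_1\cdots f_n)$. As $\ell$ is basic, $\ell_0$ vanishes on partial derivatives. The top compactly supported de Rham cohomology of a connected open set is $\mathbb R$, so $\ell_0$ is a multiple of the integral on each component of $U$. ∎

Call a functional *smooth in an argument* if, whenever the other arguments are fixed, it is given by integration against a smooth section.

**2.5. Corollary.** *An algebraically local invariant functional $\lambda$ on a connected manifold is natural in each of the following cases:*

(a) *all relations are trivial;*

(b) *$\lambda$ is smooth in one argument.*

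*Proof.* We check that in every chart the coefficients of the symbol satisfy the hypothesis of 2.4. In case (a) this is 2.3(iii).

In case (b), the forms which are smooth in the first argument, say, constitute a submodule of $\Phi^n$. So each coefficient has the form $\int f_1\,G(f_2,\dots,f_n)\,dx$, where $G$ has smooth values and commutes with multiplication by the coordinates in each argument.

If $f_j(y)=0$, then $f_j=\sum(x^a-y^a)g_a$ with $g_a\in C_c^\infty(U)$, so $G(f_2,\dots,f_n)(y)=0$. Hence $G(f_2,\dots,f_n)=c\,f_2\cdots f_n$ for a function $c$, as required.

By 2.4, near each point $\lambda$ agrees with an element of $P$. This element is unique, hence locally constant, hence constant on $M$. The formula of 2.4 shows that $\lambda$ agrees with it on every chart domain, and so on $M$. ∎

**2.6. Lemma.** *All relations are trivial if $n\le m+1$, or if all elements of $P$ have degree less than $m$.*

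*Proof.* Let $(p_i)$ be a relation, and consider a monomial occurring in $p_1-p_n$. Under either hypothesis it involves at most $m-1$ of the vectors $\zeta_2,\dots,\zeta_{n-1}$. Set the other vectors of this list equal to zero. At most $m$ vectors remain, including $\zeta_1$, and generically they are linearly independent. So (4) forces $p_1-p_n$ to vanish on this subspace, contrary to the choice of the monomial. Thus $p_1=p_n$, and likewise $p_i=p_n$ for all $i$. ∎

## 3. The splitting of invariant functionals

In this section $m\ge2$. We show that every invariant functional is a sum of functionals of the various types $\pi$. The tool is the module which its components generate over the Weyl algebra.

We use the following standard facts on finitely generated algebraic $\mathcal D$-modules over $\mathbb C$; see [Hotta–Takeuchi–Tanisaki, 1.6 and Chapters 2, 3].

- The components of the characteristic variety have at least the dimension of the base, and the support is its projection. The characteristic variety of a subquotient lies in that of the module. Holonomic modules have finite length.
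- Where the characteristic variety lies in the zero section, the module is a vector bundle.
- (Kashiwara) A module supported on a linear subspace $\{z=0\}$ is the external product of $S'=\{s:sz=0\}$ with the delta module in the variables $z$. It is simple if and only if $S'$ is simple over the Weyl algebra of the subspace.

**3.1. The modules $S_\pi$.** Let $\Delta_\pi\subset(\mathbb R^m)^n$ be the subspace on which the $\pi$-differences vanish. Let $\Delta_\pi^\circ$ be its open part where different blocks have different coordinates. We use the same notation for the complexifications.

Let $S_\pi$ be the right $\mathcal A$-module with one generator, subject to the relations defining a $\pi$-basic element. In linear coordinates adapted to $\Delta_\pi$, it is a tensor product of one-variable modules, each generated by an element annihilated by $\partial$ or by $x$. So it is simple, with support $\Delta_\pi$.

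Let $\Phi_\pi\subset\Phi^n$ be the submodule generated by the $\pi$-basic forms. It is a sum of copies of $S_\pi$. The $S_\pi$ are pairwise non-isomorphic, so *the sum of the $\Phi_\pi$ is direct*.

**3.2. Lemma.** *The module $\mathcal N$ generated by the components of an invariant functional on $U\subset\mathbb R^m$ is a direct sum of modules $S_\pi$.*

*Proof.* It suffices to prove this after complexification, since a submodule of a direct sum of the $S_\pi$ is again such a sum.

*The characteristic variety.* Filter $\mathcal N$ by the order of differential operators, with the components in degree zero. By (1), invariance under a polynomial vector field $X$ implies that $\sum_i\langle\zeta_i,X(x_i)\rangle$ annihilates the associated graded module.

Polynomial vector fields take arbitrary values at distinct points. So over $\Delta_\pi^\circ$ the characteristic variety satisfies $\sum_{i\in B}\zeta_i=0$ for all blocks $B$; that is, it lies in the conormal bundle of $\Delta_\pi$. Hence $\mathcal N$ is holonomic, and the characteristic variety of any subquotient is a union of such conormal bundles.

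Moreover, $\theta=\sum x_i^a\partial_{i,a}$ preserves the span of the components, by invariance under the Euler field. Since $\operatorname{ad}\theta$ is diagonalizable on $\mathcal A$, the action of $\theta$ on $\mathcal N$ is locally finite.

*The composition factors.* Let $S$ be a simple subquotient. If $\mathfrak p$ is an associated prime of $S$ over the polynomial ring, the elements annihilated by a power of $\mathfrak p$ form a nonzero submodule, hence all of $S$. So the support of $S$ is irreducible, and equals some $\Delta_\pi$.

Let $S'\subset S$ be the common kernel of the $\pi$-differences. It is a simple module on $\Delta_\pi$. Over $\Delta_\pi^\circ$ its characteristic variety is the zero section, so it is a vector bundle there. By simplicity, $S'$ embeds into the space of sections of this bundle.

As $\Delta_\pi^\circ$ is quasi-affine, the dual bundle is generated by finitely many sections, so our bundle embeds into a trivial one. The complement of $\Delta_\pi^\circ$ in $\Delta_\pi$ has codimension at least $m\ge2$, so regular functions on $\Delta_\pi^\circ$ are polynomials. Thus $S'$ is finitely generated over $\mathbb C[\Delta_\pi]$.

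Now $\theta$ preserves $S'$. Multiplication by a coordinate lowers generalized eigenvalues of $\theta$ by one, and $\partial_{B,a}$ raises them by one. By finite generation there is an eigenvalue of maximal real part. A corresponding eigenvector is annihilated by all $\partial_{B,a}$. Hence $S\cong S_\pi$.

*Extensions.* Given $\pi$ and $\pi'$, choose linear coordinates in which both $\Delta_\pi$ and $\Delta_{\pi'}$ are coordinate subspaces. Then $\operatorname{Ext}^\bullet(S_\pi,S_{\pi'})$ is computed by the Koszul complex of the commuting relations of $S_\pi$ acting on $S_{\pi'}$.

This complex is a tensor product of two-term complexes, one for each coordinate. If the coordinate axis lies in both subspaces or in neither, the differential is $d/dt$ on $\mathbb C[t]$ up to sign, with cohomology in degree $0$ only. Otherwise it is multiplication by $t$, with cohomology in degree $1$ only. So $\operatorname{Ext}^\bullet$ is concentrated in the degree
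$$\dim(\Delta_\pi+\Delta_{\pi'})-\dim(\Delta_\pi\cap\Delta_{\pi'}),$$
which is a multiple of $m$. Thus $\operatorname{Ext}^1(S_\pi,S_{\pi'})=0$ for all $\pi,\pi'$, and $\mathcal N$ is semisimple. ∎

**3.3. Theorem.** *Let $m\ge2$. Every invariant functional $\lambda$ on $M$ is uniquely a sum $\sum_\pi\lambda_\pi$ with $\lambda_\pi$ of type $\pi$. If $\lambda$ is smooth in some argument, so is each $\lambda_\pi$.*

*Proof.* First let $M=U\subset\mathbb R^m$. By 2.3 and 2.1, a functional of type $\pi$ has its components in $\Phi_\pi$. This gives uniqueness.

By 3.2 we can write $\lambda=\sum\lambda_\pi$, where the components of $\lambda_\pi$ lie in $\mathcal N\cap\Phi_\pi$. As they lie in $\mathcal N$, smoothness in an argument is inherited.

To prove invariance, consider the functionals with $n+1$ arguments
$$\mu_{\pi,i}(X,s_1,\dots,s_n)=\lambda_\pi(s_1,\dots,\mathcal L_Xs_i,\dots,s_n).$$
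Let $\pi+i$ be the partition obtained by adding $*$ to the block of $i$. By (2), the map $\phi\mapsto\phi^{(i)}$ sends $\Phi_\pi$ into $\Phi_{\pi+i}$. By (1), the components of $\mu_{\pi,i}$ therefore lie in $\Phi_{\pi+i}$.

Invariance of $\lambda$ means that $\sum_{\pi,i}\mu_{\pi,i}=0$. The partition $\pi+i$ determines both $\pi$ and the block containing $i$. Directness in $\Phi^{n+1}$ thus gives
$$\sum_{i\in B}\mu_{\pi,i}=0\quad\text{for each }\pi\text{ and each }B\in\pi.$$
So $\lambda_\pi$ is invariant in each block separately. It is annihilated by powers of the $\pi$-differences, hence it is of type $\pi$ by 2.3.

Now let $M$ be arbitrary. The notion of type does not involve coordinates and is preserved by restriction. By uniqueness, the decompositions on the chart domains are compatible, and by 1.1 they glue.

The identities defining the type, with the uniform exponent of 2.3, may be checked on chart domains. The same is true of uniqueness. Smoothness in an argument follows by expanding with a fine partition of unity. ∎

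## 4. Discontinuous invariant functionals

Here $m\ge1$. We show that every nontrivial relation produces discontinuous functionals. Building discontinuous derivations from algebraically independent power series is a classical device, cf. [Dales]. What we need in addition is a functional on their values which vanishes on derivatives. Our construction of it is modelled on the Helmholtz self-adjointness test in the calculus of variations.

**4.1. Lemma.** *There are $w$ and $u_t$ $(t\in\mathbb R)$ in $\mathbb R[[x^1,\dots,x^m]]$ whose partial derivatives of all orders, including order zero, are jointly algebraically independent over $\mathbb R(x)$.*

*Proof.* Choose series whose Taylor coefficients are jointly algebraically independent over $\mathbb Q$.

An algebraic relation would involve a finite subfamily $v$. It would be a real linear dependence among distinct monomials $\mathfrak m_1,\dots,\mathfrak m_N$ in $x$ and the derivatives of $v$. Then all $N\times N$ minors of the matrix of Taylor coefficients of the $\mathfrak m_\nu$ vanish. These minors are polynomials over $\mathbb Q$ in the coefficients of $v$, so they vanish identically. Hence the $\mathfrak m_\nu$ are linearly dependent whenever we substitute polynomials for $v$.

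But distinct monomials are linearly independent functions on a space of jets. So there are $N$ jets $j_\mu$ with $\det(\mathfrak m_\nu(j_\mu))\ne0$, and after a perturbation their base points are distinct. Polynomials having these jets give a contradiction. ∎

**4.2.** Let $F$ be the quotient field of $\mathbb R[[x^1,\dots,x^m]]$. Let $\delta:F\to K$ be the universal derivation into the space $K$ of Kähler differentials of $F$ over $\mathbb R(x)$. Each $\partial_a$ preserves $\mathbb R(x)$, so it acts on $K$ by
$$\partial_a(f\,\delta g)=\partial_af\,\delta g+f\,\delta\partial_ag.$$
Thus $K$ is a left module over the ring of differential operators $\mathcal D=F[\partial_1,\dots,\partial_m]$.

**Lemma.** *For every function $c:\mathbb R\to\mathbb R$ there is an $\mathbb R$-linear map $\tau:K\to\mathbb R$ with*
$$\tau\circ\partial_a=0,\qquad\tau\circ\delta=0,\qquad\tau(u_t\,\delta w)=c(t).$$

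*Proof.* In characteristic zero, algebraically independent elements have linearly independent differentials. By 4.1, $\delta w$ and the $\delta u_t$ are therefore linearly independent over $\mathcal D$.

The ring $\mathcal D$ is a Noetherian domain, so it has a skew field of fractions $Q$, which is flat over $\mathcal D$. Hence these elements remain independent in the vector space $Q\otimes_{\mathcal D}K$. So there are $\mathcal D$-linear maps $\varphi,\psi:K\to Q$ with
$$\varphi(\delta u_t)=c(t),\quad\varphi(\delta w)=0,\qquad\psi(\delta u_t)=0,\quad\psi(\delta w)=1.$$

The formal adjoint, given by $f^*=f$ and $\partial_a^*=-\partial_a$, extends to an anti-automorphism of $Q$. Choose an $\mathbb R$-linear map $\varepsilon:Q\to\mathbb R$ with $\varepsilon(1)=1$, and put
$$b(\kappa,\kappa')=\varepsilon\big(\varphi(\kappa)^*\psi(\kappa')\big).$$
Then
$$b(f\kappa,\kappa')=b(\kappa,f\kappa'),\qquad b(\partial_a\kappa,\kappa')+b(\kappa,\partial_a\kappa')=0.$$
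By the first identity, the alternation of $b$ defines a map $\Lambda_F^2K\to\mathbb R$. Let $\tau$ be its composite with the exterior derivative $K\to\Lambda_F^2K$, so that
$$\tau(f\,\delta g)=b(\delta f,\delta g)-b(\delta g,\delta f).$$
The second identity gives $\tau\circ\partial_a=0$. The other two properties are immediate from the formula. ∎

**4.3. Proposition.** *Suppose that there is a nontrivial relation on $\{1,\dots,n\}$, and let $y\in M$. Then there are $2^{\mathfrak c}$ different algebraically local invariant functionals which depend only on the infinite jets of the arguments at $y$ and are not separately continuous.*

*Proof.* Let $(p_1,\dots,p_n)\in R$, say with $p_1\ne p_2$. Take a chart $U$ centred at $y$, and write $\hat f$ for the Taylor series of $f$ at $y$. With $\tau$ as in 4.2 put
$$\ell_j(f_1,\dots,f_n)=\tau(\hat f_1\cdots\delta\hat f_j\cdots\hat f_n),\qquad\Lambda=\sum_j\ell_j\otimes p_j.$$
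The $\ell_j$ are basic, because $\delta x^a=0$ and $\tau\circ\partial_a=0$. The Leibniz rule gives
$$\Lambda(f_1,\dots,\xi f_i,\dots,f_n)=\sum_j\tau(\hat\xi\hat f_1\cdots\delta\hat f_j\cdots\hat f_n)\,p_j+\tau(\hat f_1\cdots\hat f_n\,\delta\hat\xi)\,p_i.$$
The first term does not depend on $i$. So, as $i$ varies, we obtain a trivial relation plus a multiple of $(p_1,\dots,p_n)$.

By 2.3, $\Lambda$ is the symbol of an algebraically local invariant functional $\lambda$ on $U$. Since $\lambda$ depends only on the jets at $y$, it extends to $M$ with the same properties.

By Borel's lemma there are $f_i\in C_c^\infty(U)$ with $\hat f_1=w$, $\hat f_2=u_t$ and $\hat f_i=1$ for $i>2$. As $\tau\circ\delta=0$, we get
$$\Lambda(f_1,\dots,f_n)=c(t)(p_1-p_2).$$
Thus different functions $c$ give different functionals, and $\lambda\ne0$ if $c\ne0$.

On the other hand, $\lambda$ vanishes when all its arguments are polynomial near $y$. Such sections are dense in $\Gamma_c(E_iM)$. So separate continuity would imply $\lambda=0$. ∎

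## 5. The one-dimensional case

In this section $m=1$. The splitting of section 3 fails, as the invariant functional $\iint_{x_1<x_2}\alpha(x_1)\beta(x_2)$ on one-forms shows. We therefore argue directly.

**5.1. Lemma.** *On a one-dimensional manifold, not necessarily connected, every invariant functional with one or two arguments is separately continuous.*

*Proof.* By 1.1 we may work on an open set $U\subset\mathbb R$. For one argument the components are basic, and 2.4 applies.

For two arguments put
$$\mu(X,s_1,s_2)=\lambda(\mathcal L_Xs_1,s_2)=-\lambda(s_1,\mathcal L_Xs_2).$$
For $i=1,2$ let $\Theta_i\subset\Phi^3$ be the submodule generated by all $\phi^{(i)}$ with $\phi\in\Phi^2$. By (2), its elements are finite sums $\sum_j\phi_j^{(i)}\partial_*^j$. On such a sum $x_*-x_i$ acts as the derivative with respect to $\partial_*$. So $x_*-x_i$ is locally nilpotent on $\Theta_i$, and its kernel consists of the forms $\phi^{(i)}$.

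By (1), the components of $\mu$ lie in $\Theta_1\cap\Theta_2$. Also $\mu$ is invariant under $\partial$. Hence $\mu$ has a symbol, whose coefficients $\ell$ are basic and lie in $\Theta_1\cap\Theta_2$. Each of them is thus of the form $\phi^{(1)}$ and also of the form $\psi^{(2)}$. This gives $\ell\xi_1=\ell\xi_*=\ell\xi_2$ for all $\xi$, and by 2.4 $\mu$ is separately continuous.

Taking $X=\partial$ near the supports, we see that $\lambda(s_1',s_2)$ is continuous in $s_1$. On an interval choose a test function $\chi$ with integral $1$. Every $s_1$ supported there can be written as $\chi\int s_1+g'$, with $g$ compactly supported and depending continuously on $s_1$. So $\lambda$ is continuous in $s_1$, and by symmetry in $s_2$. ∎

**5.2. Proposition.** *If $m=1$ and $k\le2$, every operator commuting with Lie derivatives is separately continuous.*

*Proof.* We treat $k=2$; for $k=1$ omit $s_2$. Fix $s_2$ and put $S=D(\,\cdot\,,s_2)$ and $S_y(s)=S(s)(y)$.

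We first show that $S_y$ is continuous on the sections supported in a compact set $C\not\ni y$. Write $s_2=t+t'$, where $t$ vanishes near $y$ and $\operatorname{supp}t'$ is disjoint from $C$. The components of $(s_1,t)\mapsto D(s_1,t)(y)$ are invariant functionals on $M\setminus\{y\}$. Those of $s_1\mapsto D(s_1,t')(y)$ are invariant functionals on $M\setminus(\{y\}\cup\operatorname{supp}t')$. Both are continuous in $s_1$ by 5.1.

The rest is the gliding hump argument of [Peetre]. Let $Y$ be the set of points $y$ for which $S_y$ is discontinuous. For $y\in Y$, the first step shows that $S_y$ is discontinuous on the sections supported in any compact neighbourhood of $y$.

Suppose that $Y$ has an accumulation point. Choose $y_n\in Y$ with pairwise disjoint compact neighbourhoods $W_n$ which shrink to that point and do not contain it. Fix a norm on $EM$. Choose inductively $t_n$ supported in $W_n$, so small that $\sum t_n$ converges smoothly, and such that
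$$|S_{y_j}t_n|\le2^{-n}\quad(j<n),\qquad|S_{y_n}t_n|\ge n+\sum_{j<n}|S_{y_n}t_j|.$$
The closure of $\bigcup_{j>n}W_j$ does not contain $y_n$, so $S_{y_n}$ may be applied termwise to $\sum_{j>n}t_j$. Hence $|S(\sum t_j)(y_n)|\ge n-1$, which is impossible for a continuous section.

So $M\setminus Y$ is dense. Therefore $S$ has closed graph on the Fréchet space of sections supported in any fixed compact set, and $S$ is continuous. ∎

For completeness we also identify the continuous operators. They are built from iterated integrals in the sense of [Chen]. Nonlocal invariant operators on the line are discussed in [Kirillov], and a related classification of functionals commuting with reparametrizations is given in [Chaput–Dos Santos Ferreira–Féray].

**5.3. Theorem.** *Let $M=\mathbb R$ or $M=\mathbb R/\mathbb Z$, and let $k$ be arbitrary. The separately continuous operators commuting with Lie derivatives are the linear combinations of the operators*
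$$D(s_1,\dots,s_k)(x)=D'(s_J)(x)\int_{\Sigma(x)}\omega_1(s_{B_1})(x_1)\cdots\omega_r(s_{B_r})(x_r).$$
*Here $\{1,\dots,k\}=J\sqcup B_1\sqcup\dots\sqcup B_r$, $D'$ is a local natural operator, and $\omega_j$ is the integrand of an element of $P(B_j)$. On the line,*
$$\Sigma(x)=\{x_1<\dots<x_q<x<x_{q+1}<\dots<x_r\}$$
*for some $0\le q\le r$. On the circle, $\Sigma(x)=\{x<x_1<\dots<x_r<x+1\}$.*

*Proof.* These operators are separately continuous and commute with the flows of compactly supported vector fields, hence with Lie derivatives.

Conversely, let $D$ be given. By the Schwartz kernel theorem, the invariant functional $\lambda=\int\langle D(s_1,\dots,s_k),s_0\rangle$ is a distribution on $M^{k+1}$. Let $r+1$ be the largest number of distinct coordinates of a point in its support.

Take a partition $\pi$ of $\{0,\dots,k\}$ into $r+1$ blocks and a point of the stratum $\Delta_\pi^\circ\subset M^{k+1}$. Choose disjoint intervals around its distinct coordinates. On the resulting box, $\lambda$ is supported in $\Delta_\pi$. It is also invariant in each block separately, since vector fields on disjoint intervals can be chosen independently.

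By [Čap–Slovák 2, 3.3], a separately continuous invariant functional is natural if it vanishes whenever the supports of the arguments have empty intersection. So on the box $\lambda$ is an element of $\bigotimes_{B\in\pi}P(B)$. This element is locally constant on $\Delta_\pi^\circ$.

The components of $\Delta_\pi^\circ$ correspond to the linear, respectively cyclic, orderings of the blocks. For each $\pi$ and each component, subtract the corresponding combination of the displayed operators, with $\{0\}\cup J$ the block containing $0$. The points in the support of the remainder have at most $r$ distinct coordinates. After finitely many steps the remainder is zero. ∎

## 6. Proof of Theorems 1.7–1.9

We turn an operator into a functional with one more argument and apply the preceding sections.

**6.1. Proof of Theorem 1.7.** Put $E_0=E^*\otimes\Lambda^mT^*$. If $D$ commutes with Lie derivatives, then
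$$\lambda(s_0,\dots,s_k)=\int_M\langle D(s_1,\dots,s_k),s_0\rangle$$
is invariant and smooth in $s_0$. By 3.3, $\lambda=\sum\lambda_\sigma$, where $\sigma$ runs through the partitions of $\{0,\dots,k\}$ and each $\lambda_\sigma$ is of type $\sigma$ and smooth in $s_0$.

Let $\sigma$ consist of the block $\{0\}\cup J$ and a partition $\pi$ of $J^c$. For fixed $s_{J^c}$, Corollary 2.5(b) shows that $\lambda_\sigma$ is natural in $(s_0,s_J)$. Hence
$$\lambda_\sigma=\sum_\nu\lambda_{J,\pi,\nu}(s_{J^c})\int_M\langle D_{J,\nu}(s_J),s_0\rangle$$
with uniquely determined coefficients. Each coefficient is a finite linear combination of functionals obtained from $\lambda_\sigma$ by fixing $(s_0,s_J)$. So it is of type $\pi$, and we have the required expression for $D$.

Conversely, each term $\lambda_{J,\pi,\nu}D_{J,\nu}$ commutes with Lie derivatives and gives a functional of type $\sigma$. Uniqueness therefore follows from 3.3. ∎

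**6.2. Proof of Theorem 1.8.** Assume (d), and consider a nonzero term $\lambda_{J,\pi,\nu}D_{J,\nu}$ in 1.7. For each $B\in\pi$, fixing the other arguments suitably gives a nonzero algebraically local invariant functional of $s_B$. So $P(B)\ne0$ by 2.3.

For a given block $B$, multiply $D_{J,\nu}$ by nonzero natural functionals of all the other blocks. The result is a nonzero almost natural operator in $s_{B^c}$. By (d), all relations on $B$ are trivial.

Now 2.5(a) shows that $\lambda_{J,\pi,\nu}$ is natural in each block when the other arguments are fixed. As the spaces $P(B)$ are finite dimensional, it lies in $\bigotimes_{B\in\pi}P(B)$. This proves (b), and (b) implies (a) and (c).

Suppose that (d) fails for some $B$. Multiply the functionals of 4.3 by a fixed nonzero almost natural operator in $s_{B^c}$. This gives $2^{\mathfrak c}$ different operators which commute with Lie derivatives and are not separately continuous.

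There are at most $2^{\mathfrak c}$ operators altogether, and a real vector space of this cardinality has dimension $2^{\mathfrak c}$. So (a), (b) and (c) all fail. ∎

**6.3. Proof of Theorem 1.9.** (1) For $m\ge2$, condition 1.8(d) holds by 2.6. For $m=1$ use 5.2 and 5.3.

(2) Apply 4.3 to the relation in 1.6, and regard real numbers as constant functions.

(3) If $E$ has no nonzero absolutely invariant section, the set $B=\{1,\dots,k\}$ does not occur in 1.8(d). So 2.6 suffices for $k=m+2$. For $k\ge m+3$ take $\lambda(f_1,\dots,f_{k-1})\,s$, with $s\in\Gamma_c(EM)$ and $\lambda$ as in (2). ∎

## 7. Examples and applications

We write out the basic counterexample, and then describe situations in which continuity is automatic for any number of arguments.

**7.1. The discontinuous operators on functions.** For the relation in 1.6, the construction of 4.3 gives
$$\lambda(f_1,\dots,f_k)=\tau\left(\hat f_{m+2}\cdots\hat f_k\,\det\begin{pmatrix}\delta\hat f_1&\partial_1\hat f_1&\cdots&\partial_m\hat f_1\\\vdots&\vdots&&\vdots\\\delta\hat f_{m+1}&\partial_1\hat f_{m+1}&\cdots&\partial_m\hat f_{m+1}\end{pmatrix}\right).$$
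This functional is invariant under all vector fields, although it depends only on the Taylor series at one point $y$. In particular it is not invariant under diffeomorphisms which move $y$. So, without continuity, commuting with Lie derivatives does not imply commuting with flows.

**7.2. Corollary.** *Let $m\ge2$, let $M$ be connected, and let $k$ be arbitrary. If every almost natural operator $E_1\times\dots\times E_k\to E$ is a local natural operator, then so is every operator commuting with Lie derivatives.*

*Proof.* Let $B$ be as in 1.8(d). If $P(B)\ne0$, there is a nonzero almost natural operator with an integral factor, and by the uniqueness in 1.7 it is not a local natural operator. So $P(B)=0$, and (d) holds. ∎

Thus, whenever the classification of [Čap–Slovák 2] yields only local operators, its continuity hypothesis can be dropped.

**7.3. Corollary.** *Let $m\ge2$, let $M$ be connected, and let $k$ and $E$ be arbitrary. Let $E_i$ be a nonzero natural subbundle of $\otimes^{r_i}T\otimes\otimes^{q_i}T^*$.*

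(1) *If $\sum_{i\in B}(q_i-r_i)>0$ for every $B$ with $|B|\ge m+2$, then every operator commuting with Lie derivatives is almost natural.*

(2) *Suppose that all $r_i=0$, as for exterior forms. Then a discontinuous operator commuting with Lie derivatives exists if and only if there are a set $B$ of at least $m+2$ arguments which are functions and a nonzero almost natural operator in the arguments $s_{B^c}$.*

*Proof.* Here $H_i=q_i-r_i$. By (5), the elements of $P(B)$ are homogeneous of degree $m-\sum_{i\in B}(q_i-r_i)$. By 2.6, a nontrivial relation on $B$ therefore requires both $|B|\ge m+2$ and $\sum_{i\in B}(q_i-r_i)\le0$. Together with 1.8 this gives (1).

If all $r_i=0$, the second condition says that all arguments in $B$ are functions. In that case 1.6 provides a nontrivial relation, and 1.8 gives (2). ∎

In particular, the description of the operators on exterior forms in [Čap–Slovák 2, 6.3] holds without continuity for every $k$, provided that at most $m+1$ of the arguments have degree zero.

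**7.4. One-forms in dimension one.** For $m=1$ and $k=3$ the functional of 7.1 is
$$\lambda(f_1,f_2,f_3)=\tau\big(\hat f_3(\hat f_2'\,\delta\hat f_1-\hat f_1'\,\delta\hat f_2)\big).$$
It vanishes if $\hat f_1$ or $\hat f_2$ is constant. It also vanishes if $\hat f_3$ is constant, since
$$\tau(\hat f_2'\,\delta\hat f_1)=-\tau(\hat f_2\,\delta\hat f_1')=\tau(\hat f_1'\,\delta\hat f_2).$$
So it depends only on the Taylor series of $df_1,df_2,df_3$, and defines a discontinuous invariant trilinear functional on one-forms.

For one-forms, (5) gives $P(B)=0$ whenever $|B|\ge2$, so all relations are trivial. Hence the hypothesis $m\ge2$ in 1.8 and 7.3 cannot be omitted.

## References

[Čap–Slovák 1] A. Čap, J. Slovák, *Infinitesimally natural operators are natural*, Differential Geom. Appl. 2 (1992), 45–55.

[Čap–Slovák 2] A. Čap, J. Slovák, *On multilinear operators commuting with Lie derivatives*, Ann. Global Anal. Geom. 13 (1995), 251–279; arXiv:dg-ga/9409005.

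[Chaput–Dos Santos Ferreira–Féray] P.-E. Chaput, D. Dos Santos Ferreira, V. Féray, *Functionals commuting with reparametrizations*, arXiv:2611.30506.

[Chen] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977), 831–879.

[Dales] H. G. Dales, *Banach Algebras and Automatic Continuity*, Oxford University Press, 2000.

[de Wilde–Lecomte] M. de Wilde, P. Lecomte, *Algebraic characterizations of the algebra of functions and of the Lie algebra of vector fields of a manifold*, Compositio Math. 45 (1982), 199–205.

[Feigin–Fuchs] B. L. Feigin, D. B. Fuchs, *Invariant skew-symmetric differential operators on the line and Verma modules over the Virasoro algebra*, Funct. Anal. Appl. 16 (1982), 114–126.

[Hotta–Takeuchi–Tanisaki] R. Hotta, K. Takeuchi, T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, 2008.

[Kirillov] A. A. Kirillov, *Invariant operators on geometric quantities*, J. Soviet Math. 18 (1982), 1–21.

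[Kolář–Michor–Slovák] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[Peetre] J. Peetre, *Rectification à l'article "Une caractérisation abstraite des opérateurs différentiels"*, Math. Scand. 8 (1960), 116–120.

[Slovák] J. Slovák, *Remark on bilinear operations on tensor fields*, Arch. Math. (Brno) 56 (2020), 301–305.
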